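\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Bord}{\Omega_6^{\mathrm{Spin}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Simply connected type one generalized complex six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed, simply connected, spin six-manifold carries a type one generalized complex structure with topologically trivial canonical bundle if and only if its Euler characteristic is zero. The structure can be taken to be integrable with respect to the zero 3-form and to be generalized Calabi--Yau away from two compact leaves. Thus the second homology group, the cubic form and the Pontryagin class give no obstruction. If no nonzero integral class of degree two has square zero in real cohomology, the same criterion decides whether there is any type one structure at all. The main tool is a local surgery that is available where the symplectic area of a $(-2)$-sphere changes sign from leaf to leaf.
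\end{abstract}

\section*{Introduction}

The generalized complex structures of Hitchin \cite{Hi} and Gualtieri \cite{Gu} come in two parities. The least degenerate even ones are symplectic structures. The least degenerate odd ones have \emph{type one}: they foliate the manifold by symplectic leaves of codimension two, with a complex structure in the transverse direction. The basic question about them is the one that is asked of symplectic structures: which closed manifolds have one?

Bailey, Cavalcanti and Gualtieri \cite{BCG} began the topological study of this question. They showed that if the canonical bundle has a closed trivialization, so that the structure is generalized Calabi--Yau, then the manifold fibers over the 2-torus. They also pointed out, using examples on $S^1\times S^3$ and $S^1\times S^5$ from \cite{CG2}, that a topological trivialization does not force this. How much topology it does force was left open. In dimension four, Chen and Nie \cite{CN} reduced the existence of type one structures to that of transversely holomorphic foliations, and Cavalcanti and Wensink \cite{CW} found almost complex manifolds with neither a stable structure nor one of constant type. Dimension six is the first in which the symplectic forms on the leaves are more than area forms. There, symplectic fibrations over the 2-sphere give simply connected examples, but their cohomology is special and their canonical bundles are nontrivial.

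We answer the question for structures with topologically trivial canonical bundle on simply connected spin six-manifolds. The only obstruction is the Euler characteristic (Theorem \ref{thm:main}). The homology may have any torsion, and the cubic form and Pontryagin class may be those of any such manifold. By Bott's vanishing theorem the first Chern class of the canonical bundle has square zero, so for generic cubic forms the assumption on the canonical bundle is automatic. For instance, $\C P^3\#k(S^3\times S^3)$ has a type one structure exactly when $k=2$. We do not treat non-spin manifolds, nor the existence of structures with nontrivial canonical bundle.

As in \cite{BCG}, we start from a bundle of symplectic manifolds over the 2-torus. Our fibers have two ends, which we close with compact leaves so as to kill the fundamental group. This step is in the spirit of the surgery of Cavalcanti and Gualtieri \cite{CG1} and of Mitsumatsu's symplectic foliation of $S^5$ \cite{Mi}. Dehn twists in the monodromy let us prescribe the second homology group. The difficulty is to prescribe the other invariants, and for this we combine two known phenomena. Bailey \cite{Ba} observed that the symplectic class of the leaves need only be harmonic in the transverse direction, rather than constant. Kronheimer \cite{Kr} and Seidel \cite{Se1} observed that the square of a Dehn twist becomes trivial once its sphere acquires nonzero area. We produce a nonconstant harmonic class by tuning the modulus of the torus to an eigenvalue of the monodromy. The area of a sphere then takes both signs, and comparing the two resulting trivializations gives a surgery on type one structures. These surgeries generate the bordism group that classifies the manifolds.

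\section{Type one structures and their obstructions}

\subsection{The canonical bundle}

\begin{definition}
Let $M$ be a six-manifold with a closed real 3-form $H$. A \emph{type one generalized complex structure} on $(M,H)$ is a line bundle $K\subset\wedge^\bullet T^*_\C M$, the \emph{canonical bundle}, locally generated by forms $\rho=e^{\sigma}\wedge\Omega$, with $\Omega$ a complex 1-form and $\sigma$ a complex 2-form, such that
\begin{equation}\label{eq:nondeg}
\Omega\wedge\overline\Omega\wedge(\Im\sigma)^2\neq0
\end{equation}
and $d\rho+H\wedge\rho=\iota_X\rho+\xi\wedge\rho$ for some complex vector field $X$ and 1-form $\xi$. It is \emph{generalized Calabi--Yau} if $K$ has a global generator with $d\rho+H\wedge\rho=0$.
\end{definition}

We use three facts about the integrability condition \cite{Gu}. It holds if $d\Omega=0$ and $(d\sigma+H)\wedge\Omega=0$. Given \eqref{eq:nondeg}, it is the vanishing of a tensor, so it can be checked on a dense set. Finally, if $H=dB$, then $e^B\wedge K$ is a structure for the zero 3-form with the same symplectic leaves.

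\subsection{The Euler characteristic}

\begin{proposition}\label{prop:obstruction}
For a type one structure on a closed manifold $M$ we have $c_1(K)^2=0$ in $H^4(M;\R)$. If $c_1(K)=0$, then $\chi(M)=0$.
\end{proposition}

\begin{proof}
The map $\rho\mapsto\Omega$ identifies $K$ with the holomorphic conormal bundle of the foliation. Its transition functions can be taken to be holomorphic in a transverse coordinate $z$. As in \cite{Bo}, patching the local trivial connections gives a connection whose curvature lies in the ideal generated by $dz$ and so has square zero. If $K$ is trivial, then $\Re\Omega$ is a global nowhere vanishing 1-form.
\end{proof}

Our main result is a converse.

\begin{theorem}\label{thm:main}
For a closed, simply connected, spin six-manifold $M$ the following are equivalent.
\begin{enumerate}
\item[a)] $\chi(M)=0$.
\item[b)] For some closed 3-form, $M$ has a type one structure with $c_1(K)=0$.
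\item[c)] For the zero 3-form, $M$ has a type one structure with $c_1(K)=0$ that has exactly two compact leaves and is generalized Calabi--Yau on their complement.
\end{enumerate}
\end{theorem}

The implications c) $\Rightarrow$ b) $\Rightarrow$ a) are now clear. The rest of the paper proves a) $\Rightarrow$ c).

\section{Type one structures from families of symplectic four-manifolds}\label{sec:families}

Circles are identified with $\R/\Z$, and homology has integer coefficients unless we say otherwise. A diffeomorphism $h$ of a compact four-manifold $F$ that is the identity near $\partial F$ has a \emph{variation}
\[
\var_h:H_2(F,\partial F)\to H_2(F),\qquad [x]\mapsto[h(x)-x].
\]

Throughout this section we fix the following data. They are constructed in Section \ref{sec:fiber}.
\begin{itemize}
\item A compact, simply connected, symplectic four-manifold $(F,\omega)$ with two boundary components $B_1,B_2$. On a collar $(-s_0,0]\times B_j$ we have $\omega=ds\wedge\theta_j+\omega_j$, where $\theta_j$ and $\omega_j$ are closed forms on $B_j$.
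\item A circle action on $B_1$ that preserves $\theta_1$ and $\omega_1$, and whose generator $Z$ satisfies $\theta_1(Z)=0$.
\item A regular neighbourhood $N\subset F$ of a possibly empty disjoint union of $A_n$-chains of spheres. Its components are simply connected and negative definite.
\item Symplectomorphisms $\varphi_p$ and $\varphi_q$, supported in the interiors of $N$ and of $F\setminus N$ respectively.
\end{itemize}
We take the collars disjoint from $N$ and from these supports. Let $\psi$ be the twist $(s,x)\mapsto(s,k(s)\cdot x)$ of the collar of $B_1$, where $k$ goes once around the circle. The direction of the twist is fixed in Lemma \ref{lem:topology} and will not matter. Put $\Phi=\psi\varphi_q$, and let $\Lambda\subset H_2(F)$ be the image of $\var_\Phi$.

\begin{definition}\label{def:admissible}
These data are \emph{admissible} if
\begin{enumerate}
\item $(\varphi_p-1)H_2(F)=H_2(N)$;
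\item the classes $f_j\in H_2(B_j;\R)$ dual to $\theta_j$ map into $\Lambda\otimes\R$;
\item there are $\lambda>1$, a closed real 2-form $v$ and a 1-form $\alpha$, both compactly supported in the interior of $F\setminus N$, with $\varphi_q^*v=\lambda v+d\alpha$.
\end{enumerate}
We regard $v$ as part of the data. A Lagrangian sphere $L$ in the interior of $F$ is \emph{active} if $\int_Lv\ne0$.
\end{definition}

We assume from now on that the data are admissible.

\subsection{Varying the symplectic class}

Set $\tau=i\log\lambda/2\pi$, so that $e^{2\pi i\tau}=\lambda^{-1}$, and write $z=p+\tau q\in\C$ with $p,q$ real. Let $P\to T^2$ be the quotient of $F\times\C$ by
\[
(x,z)\mapsto(\varphi_p(x),z+1)\qquad\text{and}\qquad T:(x,z)\mapsto(\varphi_q(x),z+\tau).
\]
The forms $\omega$ and $dz$ descend to $P$.

Let $L_1,\dots,L_m$ be active spheres. They may intersect or be repeated. Choose disjoint small squares $\Delta_k\subset\C$ centered on the segment $\{p=\frac12,\ \frac12<q<1\}$, and closed Weinstein neighbourhoods $\pi:U_k\to L_k=S^2$. Let $\beta$ be the round area form on $S^2$.

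\begin{lemma}\label{lem:harmonic}
For small $\varepsilon>0$ there is a complex 2-form $\sigma$ on $P$ such that $e^\sigma\wedge dz$ is a generalized Calabi--Yau structure, $\sigma=i\omega$ near $\partial P$, and
\[
\sigma=i\omega+\varepsilon c_ke^{2\pi iz}\pi^*\beta\qquad\text{on }U_k\times\Delta_k,
\]
where the $c_k$ are nonzero real constants.
\end{lemma}

\begin{proof}
The form $w=e^{2\pi iz}v$ satisfies $dw\wedge dz=0$. Put $\alpha'=\lambda^{-1}e^{2\pi iz}\alpha$. Both $w$ and $\alpha'$ are invariant under the first deck transformation, and by the choice of $\tau$ we have $T^*w\equiv w+d\alpha'$ modulo $dz$. Let $u(q)$ equal $1$ near $q=0$ and vanish for $q\ge\frac12$. On the strip $0\le q\le1$ consider $w+d(u\alpha')$. Its germs at the two edges of the strip correspond under $T$ modulo $dz$.

Since $L_k$ is active, there are $c_k\neq0$ and a compactly supported 1-form $\alpha_k$ with $v+d\alpha_k=c_k\pi^*\beta$ on $U_k$. Add the terms $d(u_ke^{2\pi iz}\alpha_k)$, where the functions $u_k(z)$ equal $1$ on $\Delta_k$ and have small disjoint supports. Finally, expand in $dz$, $d\bar z$ and forms on $F$, and discard the terms containing $dz$. The result is a 2-form $\hat w$ on $P$ that vanishes near $\partial P$ and satisfies $d\hat w\wedge dz=0$. Take $\sigma=i\omega+\varepsilon\hat w$. For small $\varepsilon$ its imaginary part is nondegenerate on the fibers, which is \eqref{eq:nondeg}.
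\end{proof}

\subsection{Adding compact leaves}

Attach cylinders $[0,\infty)\times B_j\times T^2$ to $P$, extending $\omega$ by its formula on the collars. On the first cylinder put $p'=p$ and change coordinates by $x\mapsto q\cdot x$ in the factor $B_1$. On the second put $p'=p-q$. On the $j$th cylinder we then have
\[
dz=dp'+(j-1+\tau)\,dq,\qquad \omega=ds\wedge\theta_j+\omega_j+dq\wedge\xi_j,
\]
where $\xi_1=\iota_Z\omega_1$ and $\xi_2=0$. The form $\xi_j$ is closed, and $\xi_j\wedge\omega_j=0$ since $\omega_j^2=0$. Put $\zeta=e^{2\pi(-s+iq)}$. Let $X$ be the closed manifold obtained by adding the loci
\[
D_j=\{\zeta=0\}=B_j\times S^1_{p'}.
\]

\begin{lemma}\label{lem:filling}
The structure on $P$ extends to a type one structure on $(X,H)$, for a closed 3-form $H$ supported in the cylinders. It is generalized Calabi--Yau away from $D_1$ and $D_2$, which are its only compact leaves. The class of $H$ is Poincar\'e dual to $\sum_j\pm f_j\times S^1_{p'}$.
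\end{lemma}

\begin{proof}
We work on one cylinder and drop the index $j$ from $\theta$ and $\xi$. The number $\kappa=i/(j-1+\tau)$ has positive real part, and $\kappa\,dz=\kappa\,dp'+i\,dq$. Let $u(s)$ vanish near $s=0$ and equal $1$ for $s\ge1$. Define
\[
\Omega=dz-\kappa^{-1}u\,ds,\qquad \sigma=i\omega+u\,(dq\wedge\theta-ds\wedge\xi),\qquad H=-d\sigma=du\wedge\theta\wedge dq.
\]
Then $\rho=e^\sigma\wedge\Omega$ satisfies $d\rho+H\wedge\rho=0$. Condition \eqref{eq:nondeg} holds because $\Im\sigma=\omega$ and $\omega^2$ is divisible by $ds$.

Write $\ell=d\zeta/(2\pi\zeta)=-ds+i\,dq$ and $\eta=\xi-i\theta$. For $s\ge1$ we have $\kappa\Omega=\ell+\kappa\,dp'$ and $\sigma=\ell\wedge\eta+i\omega_j$. Hence
\[
2\pi\kappa\zeta\,\rho=e^{i\omega_j+\kappa\,\eta\wedge dp'}\wedge(d\zeta+2\pi\kappa\zeta\,dp').
\]
The right side is smooth across $D_j$. It satisfies \eqref{eq:nondeg} there, since
\[
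\big(\omega_j+\Im(\kappa\eta)\wedge dp'\big)^2=-2(\Re\kappa)\,\omega_j\wedge\theta\wedge dp'
\]
is a volume form on $D_j$. Integrability extends by continuity, and $D_j$ is a leaf. The other leaves are the fibers of the map to $T^2$ given by integrating $\Omega$, and are copies of the interior of $F$. The last claim is read off from the formula for $H$.
\end{proof}

\begin{lemma}\label{lem:topology}
The manifold $X$ is simply connected, $\chi(X)=0$, the form $H$ is exact, and the inclusion of a fiber induces an isomorphism
\[
H_2(F)/(H_2(N)+\Lambda)\cong H_2(X).
\]
\end{lemma}

\begin{proof}
Both $P$ and the $D_j$ have Euler characteristic zero, hence so does $X$. With its boundary trivialized by the new coordinates, $P$ is the bundle with monodromies $\varphi_p$ and $\Phi=\psi\varphi_q$, for the appropriate direction of $\psi$. The meridians of $D_1$ and $D_2$ project to the classes $(0,1)$ and $(1,1)$ in $\pi_1(T^2)=\pi_1(P)$. These form a basis. So $X$ is simply connected and $H_2(X,P)\to H_1(P)$ is an isomorphism. Therefore $H_2(X)$ is the cokernel of
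\[
H_3(X,P)=H_1(D_1)\oplus H_1(D_2)\longrightarrow H_2(P),
\]
the map that takes the product of a cycle with the meridian.

The group $H_2(P)$ is the sum of the coinvariants $H_2(F)/(H_2(N)+(\Phi-1)H_2(F))$ and a copy of $\Z$ generated by a section. The circle factors of $D_1$ and $D_2$ map to two sections, and these are homologous. Indeed, they differ by $\delta\times S^1_p$ for a loop $\delta$ in $F\setminus N$. If $\delta=\partial y$ in $F$, this torus is homologous to $\pm(\varphi_p(y)-y)\in H_2(N)$.

Every class in $H_1(B_j)$ is the boundary of some $x\in H_2(F,\partial F)$, and such $x$ generate $H_2(F,\partial F)$. The product of $\partial x$ with the meridian is homologous, up to sign, to $\var_\Phi(x)$ for $j=1$ and to $\var_\Phi(x)+\var_{\varphi_p}(x)$ for $j=2$. Since $\var_{\varphi_p}(x)\in H_2(N)$, this gives the formula for $H_2(X)$.

Finally, translation in $p$ defines a free circle action on the complement in $X$ of the subbundle with fiber $N$. The quotient $Y$ is the open book with page $F\setminus N$, monodromy $\Phi$ and binding $B_1\sqcup B_2$. As $N$ is negative definite, every class in $H_2(F,\partial F;\R)$ is the sum of a class in $H_2(N;\R)$, on which $\var_\Phi$ vanishes, and a class represented in $F\setminus N$. Moreover $H_2(F\setminus N;\R)$ injects into $H_2(F;\R)$, since $H^1(N)=0$. By admissibility, $f_j$ is therefore a variation in $F\setminus N$, so it vanishes in $H_2(Y;\R)$. Its preimage $f_j\times S^1_{p'}$ then vanishes in $H_3(X;\R)$, and $H$ is exact.
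\end{proof}

\subsection{Flops}

We now modify $X$ inside $E=U_k\times\Delta_k$, and drop the index $k$. Write
\[
U=\{(n,y)\in S^2\times\R^3: n\cdot y=0,\ |y|\le3\delta\}.
\]
The symplectic form on the fiber over $z$ is $\omega^{t(z)}$, where
\[
\omega^t=\omega+t\,\pi^*\beta,\qquad t(z)=\varepsilon c\,\Im e^{2\pi iz}=\varepsilon c\,\lambda^{-q}\sin2\pi p.
\]
Let $I$ be a horizontal segment in the interior of $\Delta$, with the same center. Along $I$ the function $t$ is monotone and changes sign. Choose $t_0>0$ smaller than the values of $|t|$ at the ends of $I$.

The following circle actions are those of \cite{Se1}. For a suitable orientation of $S^2$, the action of $SO(3)$ on $(U,\omega^t)$ has moment map $\mu_t=n\times y+tn$, and $|\mu_t|^2=|y|^2+t^2$. Where $\mu_t\neq0$, the Hamiltonian flow of $|\mu_t|$ rotates each point about its axis $\mu_t/|\mu_t|$. Let $R_t^\vartheta$ denote this rotation through the angle $\vartheta$. Choose a smooth function $\vartheta(t,r)$ that
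\begin{itemize}
\item equals $2\pi$ if $r\ge2\delta$ or $|t|\ge t_0$;
\item is independent of $r$ for $r\le\delta$, and vanishes if $r\le\delta$ and $|t|\le t_0/2$.
\end{itemize}
Put
\[
g_t(n,y)=R_t^{\vartheta(t,|y|)}(n,y).
\]
This is smooth in all variables, because it is the identity near the locus $t=0$, $y=0$ where the axis is undefined. For fixed $t$ the angle is a function of $|\mu_t|$, so $g_t$ preserves $\omega^t$. It is the identity near $\partial U$ and for $|t|\ge t_0$.

Cut $E$ along $U\times I$ and reglue by the map $(x,z)\mapsto(g_{t(z)}(x),z)$, defined near the cut. This gives a bundle $E'\to\Delta$ with a smooth family $\omega'$ of symplectic forms on its fibers, and $E'$ agrees with $E$ near the whole boundary. We call the replacement of $E$ by $E'$ a \emph{flop} along $L$. Using $g_t^{-1}$ instead gives the \emph{opposite flop}.

\begin{lemma}\label{lem:flop}
The generalized Calabi--Yau structure near $\partial E'$ extends over $E'$, with the fibers as leaves.
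\end{lemma}

\begin{proof}
Since $E'\simeq S^2$, we have $H^3(E',\partial E')\cong H_3(E')=0$. So $\pi^*\beta$ extends from a neighbourhood of $\partial E'$ to a closed real 2-form $\beta'$. The fiberwise form $\omega'-t(z)\beta'$ is exact on each fiber. Near $\partial E'$ it equals $\omega=d\gamma$, where $\gamma$ is the Liouville form.

The map $H^2(U,\partial U;\R)\to H^2(U;\R)$ is injective. Hence, locally over $\Delta$, there is a smooth family of primitives of $\omega'-t\beta'$ equal to $\gamma$ near $\partial U$. Near $\partial\Delta$ we take $\gamma$ itself. Patch these families by a partition of unity on $\Delta$, and extend the result to a 1-form $\gamma'$ on $E'$ that equals $\gamma$ near $\partial E'$. Then
\[
\sigma'=i\,d\gamma'+\varepsilon c\,e^{2\pi iz}\beta'
\]
agrees with $\sigma$ near $\partial E'$ and satisfies $d\sigma'\wedge dz=0$. Its imaginary part restricts to $\omega'$ on the fibers.
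\end{proof}

The change in topology is measured by the closed manifold $S=E'\cup_\partial(-E)$. It is simply connected and spin, and $H_2(S)\cong\Z$ is generated by $L$.

\begin{lemma}\label{lem:numbers}
For a generator $h\in H^2(S)$ we have $(h^3,\,p_1(S)h)=\pm(1,4)$. The opposite flop gives the opposite sign.
\end{lemma}

\begin{proof}
Rotations about the vertical axis commute with $g_t$, so they act on $S$. The fixed set consists of two spheres $S_\pm$, which come from the two poles of $L$. At either pole, $TU$ is the sum of the $n$-directions and the $y$-directions. Each is a copy of the horizontal plane $\C\subset\R^3$, on which the circle acts with weight one. These identifications with $\C^2$ induce the same orientation of $U$ at the two poles.

The map $g_t$ fixes $L$ pointwise. It rotates the normal direction $y$ through $\vartheta(t,0)$ about the axis $\operatorname{sign}(t)\,n$. As $t$ goes from $-t_0$ to $t_0$, the total rotation about $n$ is $4\pi$. So, after labelling the poles suitably, the normal bundle of $S_\pm$ is the sum of line bundles of degrees $0$ and $\pm2$. Let $x$ be the equivariant parameter and $o$ the class of a point in $S_\pm$. The equivariant Euler class of the normal bundle and the restriction of the Pontryagin class are
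\[
e_\pm=x(x\pm2o),\qquad p_1|_{S_\pm}=x^2+(x\pm2o)^2=2e_\pm.
\]
One of the two generators $h$ has a rational equivariant lift with restrictions $\pm x/2+b_\pm o$. The localization formula gives
\[
0=\int_Sh=\sum_\pm\frac{b_\pm-1}{x^2},\qquad \int_Sh^3=\sum_\pm\frac{3b_\pm-1}4,\qquad\int_Sp_1h=\sum_\pm2b_\pm.
\]
Thus $b_++b_-=2$, $h^3=1$ and $p_1h=4$. The opposite flop exchanges the labels of the poles, and so replaces $h$ by $-h$.
\end{proof}

For an abelian group $G$ and $e\in G$, let
\[
\mathrm{fl}(e)\in\Bord(K(G,2))
\]
be the class of $S\to K(\Z,2)\to K(G,2)$, where the map sends $L$ to $e$. Classes in $\Bord(K(\Z,2))$ are determined by $h^3$ and $p_1h$, as we recall in the proof of Lemma \ref{lem:bordism}. So the opposite flop gives $-\mathrm{fl}(e)$.

\begin{proposition}\label{prop:construction}
Suppose that $G=H_2(F)/(H_2(N)+\Lambda)$ is generated by Lagrangian spheres. Then $X$ is spin. For any active spheres $L_1,\dots,L_m$ and any signs, there is a closed, simply connected, spin six-manifold $X'$ with $\chi(X')=0$ and $H_2(X')=G$, which has a structure as in Theorem \ref{thm:main} c) and satisfies
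\[
[X']=[X]+\sum_k\pm\,\mathrm{fl}([L_k])\quad\text{in }\Bord(K(G,2)).
\]
\end{proposition}

\begin{proof}
Perform the flop or its opposite in each of the disjoint sets $U_k\times\Delta_k$. Each operation removes and reglues a tubular neighbourhood of a 2-sphere. As this sphere has codimension four, $\pi_1$ and $H_2$ are unchanged, and so is $\chi$. The kernel of $H_3(X\setminus\bigcup E_k)\to H_3(X)$ comes from the boundaries $\partial E_k$, and it dies in $X'$ because $H_3(E'_k)=0$. Hence $H$ is still exact and can be removed.

The second homology of $X$, and of $X'$, is generated by Lagrangian spheres in a fiber. Both $w_2$ and $c_1(K)$ vanish on these spheres. Since the manifolds are simply connected, both classes are zero. The trace of the regluing is a spin bordism over $K(G,2)$ between $X'$ and the disjoint union of $X$ with the manifolds $E_k'\cup(-E_k)$.
\end{proof}

\section{Fibers with prescribed homology}\label{sec:fiber}

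Let $G$ be a finitely generated abelian group. Write it as a direct sum of nontrivial cyclic groups with generators $e_1,\dots,e_r$. Let $\mathcal E\subset G$ be the set of elements
\begin{equation}\label{eq:E}
e_i,\qquad 2e_i,\qquad e_i+e_j,\qquad 2e_i+e_j,\qquad e_i+e_j+e_k\qquad(i,j,k\text{ distinct}).
\end{equation}

\begin{proposition}\label{prop:fiber}
There are admissible data with $H_2(F)/(H_2(N)+\Lambda)\cong G$ for which every element of $\mathcal E$ is the class of an active sphere.
\end{proposition}

We compute variations with the following observation.

\begin{lemma}\label{lem:var}
Let $h=h_1\cdots h_n$. Suppose that each $\var_{h_i}$ is the composition of the intersection map $H_2(F,\partial F)\to A_i^*$ with an isomorphism $A_i^*\to A_i$, for a sublattice $A_i\subset H_2(F)$. If a subgroup $\Gamma\subset H_2(F,\partial F)$ maps onto $\bigoplus A_i^*$, then $\var_h(\Gamma)=\sum A_i$.
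\end{lemma}

\begin{proof}
We have $\var_h(x)=y_1+\dots+y_n$, where $y_i=\var_{h_i}(x+y_{i+1}+\dots+y_n)$. Given any $y_i\in A_i$, these equations amount to prescribing the image of $x$ in each $A_i^*$.
\end{proof}

A Dehn twist along a Lagrangian sphere $L$ satisfies the hypothesis with $A=\Z L$.

We also use the Milnor fiber $W_n$ of $x^2+y^3+z^n$. Up to Liouville deformation it is the Lefschetz fibration whose fiber is a punctured torus and whose vanishing cycles are $a,b$, repeated $n$ times, where $a$ and $b$ meet once. The lattices $H_2(W_7)$ and $H_2(W_{11})$ are even and unimodular, of signatures $(2,10)$ and $(2,18)$. The following is a special case of Ebeling's description of vanishing cycles.

\begin{theorem}[Ebeling \cite{Eb}]\label{thm:ebeling}
Every class of square $-2$ in $H_2(W_{11})$ is the class of a vanishing cycle of the singularity. In particular it is represented by a Lagrangian sphere.
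\end{theorem}

Let $E_{10}$ be the even unimodular lattice of signature $(1,9)$. It has a basis of classes of square $-2$ whose intersection graph is the tree $T_{2,3,7}$. The product of the ten reflections has real eigenvalues $\lambda^{\pm1}$, where $\lambda=1.176\ldots$ is Lehmer's number \cite{Mc}.

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
Let $m_i$ be the order of $e_i$ if this is finite, and let $m_i=2$ otherwise. Choose $m_0\geq3$ with $m_0\ge m_i$ for all $i$.

\medskip\noindent\emph{Step 1: the four-manifold.}
Let $V$ be an exact Lefschetz fibration over a disc, with fiber a punctured torus. Place the critical values on the real axis, and take vanishing paths in the lower half-plane. From left to right, the critical values and their vanishing cycles are:
\begin{itemize}
\item $22$ values with cycles $a,b,\dots,a,b$;
\item groups $C_0,C_1,\dots,C_r$, where $C_i$ consists of $m_i$ consecutive values with cycle $a$;
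\item a value $w_0$ with cycle $b+3a$ and, for each $e_i$ of finite order, a value $w_i$ with cycle $b+m_ia$.
\end{itemize}
Here $b+ka$ denotes an exact simple curve in that class. We orient $a$ so that passing from left to right above a value with cycle $a$ changes $b+ka$ into $b+(k+1)a$. The parts of $V$ over thin discs around the first $14$ and the first $22$ values are copies of $W_7\subset W_{11}$.

Cap off the fibers by discs to obtain an elliptic Lefschetz fibration. We take its symplectic connection flat near the boundary, and trivial near a small disc $O$ in the lower half-plane. The symplectic form includes a large multiple of the area form of the base. Let $F_0$ be the complement of the preimage of $O$. Its outer boundary will be $B_2$.

The inner boundary is a 3-torus with circle factors $a,b,c$, where $c$ runs along $\partial O$. In the corresponding coordinates $\omega$ restricts to a multiple of $da\wedge db$. The level sets of $c-a$ give a second fibration of this 3-torus by symplectic tori, spanned by $a+c$ and $b$. Using this second fibration, glue on an elliptic Lefschetz fibration over an annulus with one critical point and vanishing cycle $a+c$. The gluing is symplectic, because a symplectic form is determined near a cooriented hypersurface by its restriction. The result is $F$.

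The new boundary $B_1$ is the mapping torus of a Dehn twist along $a+c$. We choose this twist to commute with translation along $a+c$, which gives the required circle action. The action makes $B_1$ a circle bundle of degree $\pm1$ over the torus with circles $b,c$.

Up to homotopy, $F_0$ is $T^3$ with one 2-cell attached for each critical value of $V$. Its fundamental group is infinite cyclic, generated by $c$. The last 2-cell kills $c$. So $F$ is simply connected, $H_2(F)=H_2(F_0)$ is free, and $H_2(F,\partial F)$ is its dual. Let $\mathcal C$ be the set of critical values of $V$ after the first $22$. Recording the coefficients of their thimbles gives an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow H_2(T^3)\oplus H_2(W_{11})\longrightarrow H_2(F)\longrightarrow\Z^{\mathcal C}\longrightarrow0.
\end{equation}

The variation of $\psi$ sends $x$ to the preimage in $B_1$ of the projection of $\partial x\cap B_1$ to the quotient torus. The intersection form of that torus is unimodular. So $\psi$ satisfies the hypothesis of Lemma \ref{lem:var}, with $A$ spanned by
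\begin{equation}\label{eq:tori}
(a+c)\times b\qquad\text{and}\qquad a\times c.
\end{equation}

\medskip\noindent\emph{Step 2: the spheres.}
An embedded path between two critical values along which the vanishing cycles are isotopic gives a Lagrangian matching sphere \cite[Section 16g]{Se2}. It can be taken to lie over a small neighbourhood of the path. Indeed, the two exact curves are Hamiltonian isotopic, so they can be made equal by an exact change of the form over a small disc. When the area of the base is large, Moser's argument undoes this change with the same support. We use only finitely many paths.

The segments joining consecutive points of $C_i$, for $i\ge1$, give disjoint $A_{m_i-1}$-chains. Let $N$ be their regular neighbourhood, and let $\varphi_p$ be the product of the Dehn twists along their spheres. Matching spheres from a point of $C_0$ to the points of $C_1,\dots,C_r$ lie in one $A_n$-configuration with these chains, and their intersection numbers give all linear forms on $H_2(N)$. By Lemma \ref{lem:var}, $(\varphi_p-1)H_2(F)=H_2(N)$.

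Suppose that $w_i$ has cycle $b+ka$ and that $J\subset C_0\cup\dots\cup C_r$ has $k$ elements. There is a matching path from the 22nd value to $w_i$ that passes above the points of $J$ and below all other values. Call its sphere $L(w_i,J)$. We orient it so that its image in $\Z^{\mathcal C}$ is the sum of the points of $J$ minus $w_i$.

The lattice $H_2(W_7)$ contains a copy of $E_{10}$. Its orthogonal complement in $H_2(W_{11})$ is even and unimodular of signature $(1,9)$, hence a second copy. Let $\varphi_q$ be the product of the Dehn twists along the following spheres:
\begin{enumerate}
\item[(1)] twenty spheres in $W_{11}$ representing the standard bases of the two copies of $E_{10}$, which exist by Theorem \ref{thm:ebeling};
\item[(2)] the sphere joining the 21st value to the first point of $C_0$, passing below the 22nd value, and the spheres joining consecutive points of $C_0$;
\item[(3)] for each $w_i$, including $w_0$, one sphere $L(w_i,J)$ with $J\subset C_0$;
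\item[(4)] the sphere $L(w_i,C_i)$ for each $e_i$ of finite order;
\item[(5)] the sphere joining the 20th and 22nd values by a path in the lower half-plane that goes around $O$.
\end{enumerate}
All of these are disjoint from $N$. Those in (2)--(5) are also disjoint from $W_7$.

\medskip\noindent\emph{Step 3: the quotient.}
The class of (5) differs from a class in $H_2(W_{11})$ by $\pm\,b\times c$. No multiple of the fiber occurs, since all three classes have zero area. Thus (1), (5) and the tori \eqref{eq:tori} form a basis of the left term of \eqref{eq:sequence}. The images of (2), (3) and (4) form a basis of a direct summand of $\Z^{\mathcal C}$. This summand is spanned by the points of $C_0$, the points $w_i$, and the sums of the points of $C_i$ for $e_i$ of finite order.

So the tori \eqref{eq:tori} and the spheres (1)--(5) are part of a basis of $H_2(F)$. By Lemma \ref{lem:var}, they span $\Lambda$. In particular $\Lambda$ contains $H_2(T^3)$, and hence the fibers of $B_1$ and $B_2$. This is the second admissibility condition. Dividing further by $H_2(N)$ identifies the points of each $C_i$ with one another. We obtain
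\[
H_2(F)/(H_2(N)+\Lambda)\cong G,
\]
where the points of $C_i$ map to $e_i$ for $i\ge1$ and the other points of $\mathcal C$ map to zero.

\medskip\noindent\emph{Step 4: active spheres.}
The first copy of $E_{10}$ is orthogonal to all spheres in (1)--(5) other than its own basis. So $\varphi_q$ acts on it, inside $H_2(F\setminus N)$, as the product of ten reflections. Let $v$ be a compactly supported form Poincar\'e dual to an eigenvector with eigenvalue $\lambda^{-1}$. This gives the third admissibility condition.

Since $m_0\ge3$ and $m_i\ge2$, every element of $\mathcal E$ is the class of a sphere $L=L(w_0,J)$. Its path meets the short matching path from the 20th to the 22nd value only at their common endpoint, so the two spheres have intersection number $\pm1$. Hence $L$ has nonzero orthogonal projection to $H_2(W_{11})$. Dehn twists along spheres in $W_{11}$ act irreducibly on $H_2(W_{11};\R)$, because the intersection form is nondegenerate and the Dynkin diagram of a singularity is connected. So some product of these twists takes $L$ to a sphere that pairs nontrivially with the eigenvector. This sphere is active. Its class in $G$ is that of $L$, since $H_2(W_{11})\subset\Lambda$.
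\end{proof}

\section{Realizing all spin six-manifolds}

It remains to show that flops along the classes \eqref{eq:E} reach every manifold with second homology $G$ and Euler characteristic zero. We use the following classification.

\begin{theorem}[Kreck \cite{Kre}]\label{thm:kreck}
Let $M$ and $M'$ be closed, simply connected, spin six-manifolds with identifications $H_2(M)\cong G\cong H_2(M')$. If $\chi(M)=\chi(M')$ and $[M]=[M']$ in $\Bord(K(G,2))$, then $M$ and $M'$ are diffeomorphic.
\end{theorem}

\begin{lemma}\label{lem:bordism}
The classes $\mathrm{fl}(e)$ with $e\in\mathcal E$ generate $\Bord(K(G,2))$.
\end{lemma}

\begin{proof}
Suppose first that $G=\Z^r$. A bordism class determines a symmetric trilinear form $\mu$ and a linear form $p_1$ on $G^*$. By surgery, it is represented by a simply connected manifold with second homology $G$. Wall \cite{Wa} proved that such manifolds are classified by $\mu$, $p_1$ and $b_3$, and that
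\[
\mu(x,x,y)\equiv\mu(x,y,y)\pmod2,\qquad p_1(x)\equiv4\mu(x,x,x)\pmod{24}.
\]
If $\mu$ and $p_1$ vanish, the manifold is therefore a connected sum of copies of $S^2\times S^4$ and $S^3\times S^3$, which bounds over $K(G,2)$. So $(\mu,p_1)$ determines the bordism class.

By Lemma \ref{lem:numbers}, $\mathrm{fl}(e)$ has invariants $\pm(e^{\otimes3},4e)$. Given any class, we subtract such classes in three stages. The elements $e_i+e_j+e_k$ clear the coefficients $\mu_{ijk}$ with distinct indices. The elements $e_i+e_j$ and $2e_i+e_j$ contribute $(1,1)$ and $(4,2)$ to $(\mu_{iij},\mu_{ijj})$, and these generate all pairs of equal parity. Finally, $e_i$ and $2e_i$ contribute $(1,4)$ and $(8,8)$ to $(\mu_{iii},(p_1)_i)$, and these generate all pairs allowed by the second congruence. No stage disturbs the previous ones. This proves the free case.

For general $G$, put $\widetilde Y=K(\Z^r,2)$ and $Y=K(G,2)$. It suffices to show that $\Bord(\widetilde Y)\to\Bord(Y)$ is onto. We check this on the $E^\infty$-terms of the Atiyah--Hirzebruch spectral sequence. In total degree six the $E^2$-terms are
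\[
E_{2,4}=H_2(Y),\qquad E_{4,2}=H_4(Y;\Z/2),\qquad E_{5,1}=H_5(Y;\Z/2),\qquad E_{6,0}=H_6(Y).
\]
The differential $d_2:E_{n,1}\to E_{n-2,2}$ is dual to $Sq^2$, and $d_2:E_{n,0}\to E_{n-2,1}$ is reduction modulo two followed by the dual of $Sq^2$ \cite{Te}. By \cite{Ser}, through degree eight $H^*(Y;\Z/2)$ is polynomial on classes $x_i$ of degree two, for $e_i$ of even or infinite order, and classes $y_i$ and $Sq^2y_i$ of degrees three and five, for $e_i$ of even order. Here $Sq^1y_i=0$, and $Sq^1x_i$ is $y_i$ or $0$.

The terms $E_{2,4}$ and $E_{4,2}$ consist of permanent cycles, for $Y$ and for $\widetilde Y$. The map is onto on both. For $E_{4,2}$ this is because the products $x_ix_j$ remain independent on $\widetilde Y$.

We claim that $E^3_{5,1}=0$. Dually, we must show that if $u\in H^5(Y;\Z/2)$ and $Sq^2u$ vanishes on integral homology classes, then $u\in Sq^2H^3$. For such $u$ we have $Sq^3u=Sq^1Sq^2u=0$. Now $H^5$ has a basis consisting of the classes $Sq^2y_i$ and $x_iy_j$. The operation $Sq^3$ kills the former, while the classes
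\[
Sq^3(x_iy_j)=x_iy_j^2+Sq^1x_i\cdot Sq^2y_j
\]
are independent. This proves the claim.

For a cyclic group $A$, the groups $H_n(K(A,2))$ vanish for $n=1,3$ and are generated by the image of $H_n(K(\Z,2))$ for $n=2,4,6$ \cite{EM}. By the K\"unneth formula, $H_6(\widetilde Y)\to H_6(Y)$ is onto. Let $z\in H_6(Y)$ satisfy $d_2z=0$. Lift it to $z_1+z_2$, where $z_2$ collects the monomials involving a generator of odd order. These monomials map to elements of odd order, so we may take $z_2$ divisible by two. Then $d_2(z_1+z_2)=d_2z_1$ lies in the part of $H_4(\widetilde Y;\Z/2)$ involving only the other generators. This part injects into $H_4(Y;\Z/2)$, so $d_2(z_1+z_2)=0$. All higher differentials vanish on $z_1+z_2$, since $\widetilde Y$ has no odd homology. Hence the map is onto on $E^\infty_{6,0}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\chi(M)=0$, and let $G=H_2(M)$. Take the data of Proposition \ref{prop:fiber}, and let $X$ be the manifold built from them in Section \ref{sec:families}. As a smooth manifold, $X$ does not depend on the choice of active spheres or of $\varepsilon$. By Lemma \ref{lem:bordism}, $[M]-[X]$ is a finite sum of classes $\pm\,\mathrm{fl}(e)$ with $e\in\mathcal E$. Each such $e$ is the class of an active sphere. Proposition \ref{prop:construction} then gives a manifold $X'$ with a structure as in c), with $\chi(X')=0$ and $[X']=[M]$. By Theorem \ref{thm:kreck}, $X'$ is diffeomorphic to $M$.
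\end{proof}

\begin{remark}
None of these manifolds fibers over $T^2$, so by \cite{BCG} none has a type one generalized Calabi--Yau structure. The structures above therefore have nonzero modular class. The simplest example is $S^3\times S^3$, one of the products of spheres for which \cite{BCG} rules out the Calabi--Yau condition.
\end{remark}

The Euler characteristic of a closed oriented six-manifold is even. A connected sum with $S^3\times S^3$ lowers it by two, and one with $S^2\times S^4$ raises it by two. This gives the following.

\begin{corollary}
Every closed, simply connected, spin six-manifold $M$ acquires a type one generalized complex structure after a connected sum with $|\chi(M)|/2$ copies of either $S^3\times S^3$ or $S^2\times S^4$.
\end{corollary}

Finally, the cohomology ring often makes the assumption on the canonical bundle unnecessary.

\begin{corollary}
Let $M$ be a closed, simply connected, spin six-manifold such that $x^2\neq0$ in $H^4(M;\R)$ for every nonzero $x\in H^2(M;\Z)$. Then $M$ has a type one generalized complex structure if and only if $\chi(M)=0$.
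\end{corollary}

\begin{proof}
By Proposition \ref{prop:obstruction}, every type one structure on $M$ has $c_1(K)=0$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M. Bailey, \emph{Symplectic foliations and generalized complex structures}, Canad. J. Math. \textbf{66} (2014), 31--56.

\bibitem{BCG} M. Bailey, G. R. Cavalcanti and M. Gualtieri, \emph{Type one generalized Calabi--Yaus}, J. Geom. Phys. \textbf{120} (2017), 89--95.

\bibitem{Bo} R. Bott, \emph{On a topological obstruction to integrability}, Global Analysis, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

\bibitem{CG1} G. R. Cavalcanti and M. Gualtieri, \emph{A surgery for generalized complex structures on 4-manifolds}, J. Differential Geom. \textbf{76} (2007), 35--43.

\bibitem{CG2} G. R. Cavalcanti and M. Gualtieri, \emph{Stable generalized complex structures}, Proc. Lond. Math. Soc. \textbf{116} (2018), 1075--1111.

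\bibitem{CW} G. R. Cavalcanti and B. Wensink, \emph{Symplectizing stable generalized complex four-manifolds}, arXiv:2611.29572.

\bibitem{CN} H. Chen and X. Nie, \emph{Odd type generalized complex structures on 4-manifolds}, arXiv:1210.0953.

\bibitem{Eb} W. Ebeling, \emph{An arithmetic characterisation of the symmetric monodromy groups of singularities}, Invent. Math. \textbf{77} (1984), 85--99.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II. Methods of computation}, Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem{Gu} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. \textbf{174} (2011), 75--123.

\bibitem{Hi} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{Kre} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{Kr} P. B. Kronheimer, \emph{Some non-trivial families of symplectic structures}, preprint, Harvard University.

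\bibitem{Mc} C. T. McMullen, \emph{Coxeter groups, Salem numbers and the Hilbert metric}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 151--183.

\bibitem{Mi} Y. Mitsumatsu, \emph{Leafwise symplectic structures on Lawson's foliation}, arXiv:1101.2319.

\bibitem{Se1} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. \textbf{1938}, Springer, 2008, 231--267.

\bibitem{Se2} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Ser} J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953), 198--232.

\bibitem{Te} P. Teichner, \emph{On the signature of four-manifolds with universal covering spin}, Math. Ann. \textbf{295} (1993), 745--759.

\bibitem{Wa} C. T. C. Wall, \emph{Classification problems in differential topology. V. On certain 6-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

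\end{thebibliography}

\end{document}
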